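\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\bflam}{\boldsymbol{\lambda}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}[section]
\allowdisplaybreaks

\title{A Sharp Threshold for Two-State Spin Systems\\ with Negative Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the partition function of the two-state spin system whose interaction matrix has diagonal entries $\beta,\gamma$ and off-diagonal entries $1$, where $\gamma<0$. Fei, Goldberg and Lu proved that, with one exception, its sign is \#P-hard to determine when $-2<\beta+\gamma<1$. Their approximation schemes cover $\beta+\gamma\geq 2$ and a sliver below that line. We close the gap for every $\gamma\leq -39$, by giving a deterministic fully polynomial approximation scheme on all graphs whenever $\beta+\gamma>1$. Thus the line $\beta+\gamma=1$ is a computational threshold outside a bounded region, and some exceptional region is necessary unless $\mathrm{P}=\mathrm{NP}$. The complexity on the line itself remains open. The main ingredient is a zero-freeness theorem, proved by a recursion that follows many vertices at once. We also remove the degree bound from the earlier deterministic algorithms.
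\end{abstract}

\section{Introduction}
Partition functions of spin systems include the number of independent sets of a graph and the normalizing constant of the Ising model. For two states and nonnegative interactions, the complexity of approximating them is largely understood. A negative interaction makes the terms of the sum cancel, and then even the sign may be hard to find. This paper locates a boundary at which that hardness gives way to efficient approximation.

\subsection{The Problem}
Graphs in this paper may have parallel edges and self-loops. For parameters $\beta,\gamma$ and a graph $G=(V,E)$, let
\[
Z_G=\sum_{\sigma\in\{0,1\}^V}\ \prod_{\{u,v\}\in E}A_{\sigma(u),\sigma(v)},
\qquad\text{where}\quad
A=\begin{bmatrix}A_{00}&A_{01}\\A_{10}&A_{11}\end{bmatrix}=\begin{bmatrix}\beta&1\\1&\gamma\end{bmatrix}.
\]
Exchanging $\beta$ and $\gamma$ does not change $Z_G$. An FPTAS is a deterministic algorithm that, given $G$ and $\varepsilon\in(0,1)$, returns $\widehat Z$ with $|\widehat Z-Z_G|\leq\varepsilon|Z_G|$ in time polynomial in the size of $G$ and $1/\varepsilon$. An FPRAS is its randomized analogue.

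Suppose first that $\beta,\gamma\geq0$. There is an FPRAS if $\beta\gamma\geq1$ \cite{JS93,GJP03}. If $\beta\gamma<1$, the complexity is governed by uniqueness of the Gibbs measure on regular trees \cite{Wei06,SS12,LLY13}. Negative Ising interactions, $\beta=\gamma<0$, were treated by Goldberg and Jerrum \cite{GJ08,GJ14}. Fei, Goldberg and Lu \cite{FGL25} then studied general real parameters. To state their results, put
\[
g(\beta)=\max\left\{\frac{\beta-2}{\beta^2-1},\ \frac{(\beta-1)^2}{\beta^3+\beta^2-\beta}\right\}\qquad(\beta>1).
\]

\begin{proposition}[Theorems 1.3, 1.4, 1.5 and 1.8 of \cite{FGL25}]\label{prop:known}
Let $\beta,\gamma$ be fixed rational numbers with $\gamma<0$.
\begin{enumerate}
\item[(a)] If $-2<\beta+\gamma<1$ and $(\beta,\gamma)\neq(1,-1)$, then determining the sign of $Z_G$ is \#P-hard.
\item[(b)] If $\beta\neq\gamma$ and $|\beta+\gamma|\geq2$, then $Z_G$ has an FPRAS. If moreover $|\beta+\gamma|>2$, it has an FPTAS on graphs of bounded degree.
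\item[(c)] If $\beta>1$ and $\beta+\gamma>2-g(\beta)$, then $Z_G$ has an FPTAS on graphs of bounded degree.
\end{enumerate}
\end{proposition}

Since $g(\beta)=O(1/\beta)$, this leaves almost all of the infinite strip $1\leq\beta+\gamma<2$, $\gamma<0$ unclassified. The same authors proved that $Z_G>0$ throughout the strip, and suggested on this basis that $\beta+\gamma=1$ is a threshold of some kind. They also observed that approximation is NP-hard near the point $(1,0)$, and asked the following question.

\begin{problem}[Problem 6.1 of \cite{FGL25}]\label{prob:eps}
Is there a constant $\varepsilon>0$ such that $Z_G$ can be approximated efficiently for all parameters with $\min\{\beta,\gamma\}<0$ and $\beta+\gamma>2-\varepsilon$?
\end{problem}

We know of no later progress on this strip.

\subsection{Our Results}
Our main theorem, proved in Section~\ref{sec:approx}, shows that outside a bounded region the tractable range reaches all the way to the \#P-hard range.

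\begin{theorem}\label{thm:main}
Let $\beta,\gamma$ be fixed rational numbers with $\min\{\beta,\gamma\}\leq-39$ and $\beta+\gamma>1$. Then there is an FPTAS for $Z_G$ on all graphs $G$.
\end{theorem}

By Proposition~\ref{prop:known}(a), the constant $1$ cannot be lowered unless $\mathrm{FP}=\#\mathrm{P}$. The constant $39$ is not optimized. It cannot be replaced by an arbitrarily small positive number unless $\mathrm{P}=\mathrm{NP}$, because of the hardness near $(1,0)$.

The algorithm rests on a theorem of Lee--Yang type for the threshold line itself, which we prove in Section~\ref{sec:recursion}. Here $Z_G(\bflam)$ is the partition function with external fields, defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:zerofree}
Let $\beta\geq40$ be real and let $\gamma=1-\beta$. Then $Z_G(\bflam)\neq0$ for every graph $G=(V,E)$ and every $\bflam\in\mathbb{C}^V$ such that
\[
|\lambda_v|+\frac{2}{3\beta}\,|1-\lambda_v|\leq1\qquad\text{for all }v\in V.
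\]
\end{theorem}

This region has a corner at $1$ and contains $[0,1)$ in its interior. That is enough, because a system with $\beta+\gamma>1$ can be rewritten as a system on the line whose fields are smaller than $1$. The rewritten fields decay exponentially with the degree, which is why no degree bound is needed. The same observation improves the deterministic algorithms of Proposition~\ref{prop:known}, which take quasi-polynomial time on general graphs.

\begin{theorem}\label{thm:degree}
Let $\beta,\gamma$ be fixed rational numbers. There is an FPTAS for $Z_G$ on all graphs $G$ if either
\begin{enumerate}
\item[(a)] $\beta\neq\gamma$ and $|\beta+\gamma|>2$, or
\item[(b)] $\gamma<0$, $\beta>1$ and $\beta+\gamma>2-g(\beta)$.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:degree} answer Problem~\ref{prob:eps}.

\begin{corollary}\label{cor:eps}
Let $\beta,\gamma$ be fixed rational numbers with $\min\{\beta,\gamma\}<0$ and $\beta+\gamma>2-\frac1{44}$. Then there is an FPTAS for $Z_G$ on all graphs $G$.
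\end{corollary}

Table~\ref{tab:results} shows the resulting classification. The case $\beta=\gamma<-1$, which the table omits, is equivalent to approximately counting perfect matchings \cite{GJ08}. Recent preprints give an FPRAS for that problem \cite{OAI26,LM26}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Range & Complexity on general graphs & Reference\\
\hline
$\beta+\gamma<-2$ & FPTAS & Theorem~\ref{thm:degree}\\
$\beta+\gamma=-2$ & FPRAS & \cite{FGL25}\\
$-2<\beta+\gamma<1$ & the sign is \#P-hard & \cite{FGL25}\\
$\beta+\gamma=1$ & open & \\
$\beta+\gamma>1$ & FPTAS & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Approximating $Z_G$ when $\min\{\beta,\gamma\}\leq-39$ and $\beta\neq\gamma$.}\label{tab:results}
\end{table}

\subsection{More Related Work}
The closest earlier argument is the recursion of \cite[Section 5]{FGL25}. From it we take the induction by edge deletion, and the idea of applying the induction hypothesis after pinning a vertex or adding a self-loop. That recursion confines the ratio at one vertex to an interval or a disk. The new element here is an inequality for the joint ratio at an arbitrary independent set of vertices. We also bound a sum of covariances by Schwarz's lemma, much as influences are bounded from zero-freeness in \cite{AASV21,CLV21}.

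The passage from zero-freeness to algorithms is due to Barvinok \cite{Bar16} and Patel and Regts \cite{PR17}. It was combined with the Lee--Yang theorem \cite{LY52} in \cite{LSS19}. Measuring connected sets by their total degree, so as to avoid a degree bound, appears in the work of Galanis, Goldberg and Stewart on polymer models \cite{GGS21}. For nonnegative parameters, Theorem~\ref{thm:degree}(a) overlaps with the correlation decay algorithms of \cite{LLY13,GL18}. Yin and Zhang \cite{YZ26} recently removed the degree bound for the hard-core model, the Ising model and colorings, in regimes whose parameters scale with the maximum degree. Those results concern nonnegative interactions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
For a vector $\bflam\in\mathbb{C}^V$ of \emph{external fields}, let
\[
Z_G(\bflam)=\sum_{\sigma\in\{0,1\}^V}\ \prod_{\{u,v\}\in E}A_{\sigma(u),\sigma(v)}\prod_{v\in V}\lambda_v^{\sigma(v)}.
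\]
We write $Z_G^{\beta,\gamma}(\bflam)$ when the parameters vary. A self-loop contributes $2$ to the degree of its vertex. Distributing powers of $\mu>0$ from the vertices to their edges gives
\begin{equation}\label{eq:rescale}
Z_G^{\beta,\gamma}\big((\mu^{-\deg v}\lambda_v)_{v\in V}\big)=\mu^{-|E|}\,Z_G^{\mu\beta,\,\gamma/\mu}(\bflam).
\end{equation}

Let $T\subseteq V$ be a set of \emph{terminals}. For $S\subseteq T$, let $[Z_{G,T}(\bflam)]_S$ be the contribution to $Z_G(\bflam)$ of the configurations that are $1$ on $S$ and $0$ on $T\setminus S$. When the denominator is nonzero, define the ratio
\[
R_{G,T}(S)=[Z_{G,T}(\bflam)]_S\big/[Z_{G,T}(\bflam)]_\emptyset .
\]
Setting $\lambda_v=0$ \emph{pins} the vertex $v$ to spin $0$.

\subsection{Holomorphic Functions on the Disk}
We use two classical consequences of Schwarz's lemma. Let $h$ be holomorphic on the open unit disk $\mathbb{D}$. The Schwarz--Pick and Carath\'eodory inequalities state, respectively, that
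\begin{align}
|h|\leq1\text{ on }\mathbb{D}\quad&\Longrightarrow\quad|h'(0)|\leq1-|h(0)|^2,\label{eq:pick}\\
\re h\geq0\text{ on }\mathbb{D}\quad&\Longrightarrow\quad|h'(0)|\leq2\re h(0).\label{eq:cara}
\end{align}

\section{Recursion with Many Terminals}\label{sec:recursion}
This section proves Theorem~\ref{thm:zerofree}. Throughout, $\beta\geq40$ and $\gamma=1-\beta$. Dividing $A$ by $\beta$ affects neither zeros nor ratios, so we work with the interaction matrix
\[
\begin{bmatrix}1&t\\t&-\theta\end{bmatrix},\qquad\text{where } t=\frac1\beta\leq\frac1{40}\text{ and }\theta=1-t.
\]
A self-loop at $v$ now has exactly the effect of multiplying $\lambda_v$ by $-\theta$.

The difficulty is the following. Restoring an edge to a neighbor whose own ratio is near $-\theta$ can increase the modulus of a ratio by a factor of about $1+t$, and these factors might accumulate. We therefore keep each explored neighbor as a separate terminal, and bound the joint ratio by a product with one factor for each terminal. A terminal whose ratio is near $-\theta$ receives a factor near $1-t$, which pays for its edge.

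\subsection{The Invariant Region}
Let $m=\frac23t\leq\frac1{60}$ and $r=1-2m\geq\frac{29}{30}$. For $z\in\mathbb{C}$, define
\[
\rho_+(z)=1-m|1-z|,\qquad\rho_-(z)=\theta-m|\theta+z|,\qquad\rho(z)=\max\{\rho_+(z),\rho_-(z)\}.
\]
Let $K_\pm=\{z:|z|\leq\rho_\pm(z)\}$ and
\[
K=K_+\cup K_-=\{z\in\mathbb{C}:|z|\leq\rho(z)\}.
\]
The region in Theorem~\ref{thm:zerofree} is $K_+$.

\begin{lemma}\label{lem:region}
The following statements hold.
\begin{enumerate}
\item[(1)] The function $\rho$ is $m$-Lipschitz, and $r\leq\rho(z)\leq1$ whenever $|z|\leq1$.
\item[(2)] $\{z:|z|\leq r\}\subseteq K\subseteq\{z:|z|\leq1\}\setminus\{-1\}$.
\item[(3)] $-\theta K\subseteq K$.
\item[(4)] $\re(\theta+z)\geq m|\theta+z|$ for all $z\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is immediate. Statement (2) follows from (1), together with $\rho\leq1$ on $\mathbb{C}$ and $\rho(-1)<1$. For (3), we have $-\theta K_+=K_-$. Also $-\theta K_-=\theta^2K_+\subseteq K_+$, since $K_+$ is convex and contains $0$.

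For (4), if $z\in K_-$ then $\re(\theta+z)\geq\theta-|z|\geq m|\theta+z|$. Suppose that $z\in K_+$, and put $p=|1+z|$ and $q=|1-z|$, so that $2-p\leq q\leq2$. From $|z|\leq1-mq$ we get $1-|z|^2\geq2m(2-p)-4m^2$. Hence
\[
1+\re z=\tfrac12\big(p^2+1-|z|^2\big)\geq\tfrac12p^2-mp+2m-2m^2.
\]
Since $|\theta+z|\leq p+t$, it follows that
\[
\re(\theta+z)-m|\theta+z|\geq\tfrac12(p-2m)^2+2m-t-4m^2-mt\geq\tfrac13t-\tfrac{22}{9}t^2>0.\qedhere
\]
\end{proof}

The induction step will reduce to a lower bound on the function
\begin{equation}\label{eq:delta}
\delta(b)=|1+tb|-t|1-\theta b|-\theta^2\rho(b)-m|\theta+b|.
\end{equation}
Note that $\delta(-\theta)=0$, so the bound has no room to spare at that point.

\begin{lemma}\label{lem:key}
Let $h:\mathbb{D}\to K$ be holomorphic and let $b=h(0)$. Then $\delta(b)\geq0.72\,t\,|h'(0)|$.
\end{lemma}
\begin{proof}
There are two cases, according to which function attains the maximum in $\rho(b)$.

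\medskip\noindent
Case 1: $\rho(b)=\rho_-(b)$. Put $\zeta=\theta+b$ and $\eta=\re\zeta-m|\zeta|$. Squaring the inequality $|\zeta-\theta|\leq\theta-m|\zeta|$ gives $(1-m^2)|\zeta|^2\leq2\theta\eta$. As $\theta\leq1-m^2$, we obtain $|\zeta|^2\leq2\eta$.

We have $|1+tb|\geq1-t\theta+t\re\zeta$. Next, apply $y\leq(y^2+B^2)/(2B)$ with $B=1+\theta^2$ and $y=|1-\theta b|=|B-\theta\zeta|$. Since $\theta^2/B\leq\frac12$, this gives
\[
|1-\theta b|\leq1+\theta^2-\theta\re\zeta+\tfrac14|\zeta|^2.
\]
Substitute these bounds and $\rho(b)=\theta-m|\zeta|$ into \eqref{eq:delta}. The constant term is $1-t\theta-t(1+\theta^2)-\theta^3$, which vanishes because $t+\theta=1$. Using $1-\theta^2=t(1+\theta)$, we are left with
\begin{equation}\label{eq:case1}
\delta(b)\geq t(1+\theta)\eta-\tfrac14t|\zeta|^2\geq\big(\tfrac32-t\big)t\eta\geq1.475\,t\eta.
\end{equation}

Now choose $\xi$ with $|\xi|=1$ and $\xi\zeta=|\zeta|$, and let $F=(1-m\xi)(\theta+h)$. By Lemma~\ref{lem:region}(4),
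\[
\re F\geq\re(\theta+h)-m|\theta+h|\geq0\quad\text{on }\mathbb{D}.
\]
Moreover $\re F(0)=\eta$. By \eqref{eq:cara}, $|h'(0)|\leq2\eta/(1-m)\leq\frac{120}{59}\eta$. The claim follows from \eqref{eq:case1}, since $0.72\cdot\frac{120}{59}<1.475$.

\medskip\noindent
Case 2: $\rho(b)=\rho_+(b)$. Put $p=|1+b|$ and $q=|1-b|\leq2$. Then $\rho(b)=1-mq$, and
\[
|1+tb|\geq1+t\re b,\qquad|1-\theta b|\leq t+\theta q,\qquad|\theta+b|\leq p+t.
\]
Since $\theta-\frac23\theta^2\leq\frac13+\frac13t$, we get
\[
\frac{\delta(b)}t\geq2-2t+\re b-\big(\theta-\tfrac23\theta^2\big)q-\tfrac23(p+t)\geq2+\re b-\tfrac13q-\tfrac23p-\tfrac{10}3t.
\]
The identities $\re b=\frac14(p^2-q^2)$ and $1-|b|^2=2-\frac12(p^2+q^2)$ yield
\[
2+\re b-\tfrac13q-\tfrac23p=\tfrac23\big(1-|b|^2\big)+\tfrac7{12}\big(p-\tfrac47\big)^2+\tfrac1{12}(q-2)^2+\tfrac17.
\]
As $\frac{10}3t\leq\frac1{12}$, we conclude that
\[
\frac{\delta(b)}t\geq\tfrac23\big(1-|b|^2\big)+\tfrac5{84}\geq\tfrac{61}{84}\big(1-|b|^2\big).
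\]
The claim follows from \eqref{eq:pick}, since $\frac{61}{84}>0.72$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zerofree}}

\begin{lemma}\label{lem:induction}
Let $G=(V,E)$ be a graph without self-loops and let $\bflam\in K^V$. Then
\begin{enumerate}
\item[(1)] for every nonempty independent set $T\subseteq V$, we have $[Z_{G,T}(\bflam)]_\emptyset\neq0$ and
\begin{equation}\label{eq:goal}
|R_{G,T}(T)|\leq\prod_{u\in T}\rho\big(R_{G,T}(\{u\})\big);
\end{equation}
\item[(2)] $Z_G(\bflam)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both statements by induction on $|V|+|E|$. The graph with no vertices has partition function $1$, so suppose that $V\neq\emptyset$. For $T=\{v\}$, statement (1) says that $R_{G,\{v\}}(\{v\})\in K$. Since $-1\notin K$ and
\[
Z_G(\bflam)=[Z_{G,\{v\}}(\bflam)]_\emptyset\cdot\big(1+R_{G,\{v\}}(\{v\})\big),
\]
statement (1) implies statement (2). It remains to prove (1).

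The quantity $[Z_{G,T}(\bflam)]_\emptyset$ is the partition function of $G-T$, with the field of each vertex multiplied by $t$ once for each of its edges to $T$. These fields lie in $K$ by Lemma~\ref{lem:region}(2). So the quantity is nonzero by induction, and we may write $R=R_{G,T}$. If no edge meets $T$, then $R(S)=\prod_{u\in S}\lambda_u$, and \eqref{eq:goal} holds by the definition of $K$.

Otherwise, choose a vertex $w\notin T$ with a neighbor in $T$. Let $j_u$ be the number of edges between $w$ and $u\in T$. Write $j(S)=\sum_{u\in S}j_u$ and $j=j(T)\geq1$. Delete these $j$ edges to obtain a graph $G'$, in which $T'=T\cup\{w\}$ is independent. By induction, $R'=R_{G',T'}$ is well defined. Summing over the spin of $w$ gives, for every $S\subseteq T$,
\begin{equation}\label{eq:recursion}
R(S)=\frac{t^{j(S)}R'(S)+(-\theta)^{j(S)}\,t^{j-j(S)}R'(S\cup\{w\})}{1+t^jR'(\{w\})}.
\end{equation}
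We abbreviate
\[
a=R'(T),\qquad b=R'(\{w\}),\qquad d=R'(T'),
\]
and, for $u\in T$,
\[
b_u=R'(\{u\}),\qquad c_u=R'(\{u,w\})-b_ub.
\]
Finally, let $\Pi=\prod_{u\in T}\rho(b_u)$ and $C=\sum_{u\in T}|c_u|$. We apply the induction hypothesis to $G'$ with three kinds of modified fields.

\begin{itemize}
\item \emph{Pinning.} For a nonempty set $S\subseteq T'$, pin $T'\setminus S$ to $0$ and take $S$ as the set of terminals. This gives $|R'(S)|\leq\prod_{u\in S}\rho(R'(\{u\}))$. In particular $b$ and every $b_u$ lie in $K$, so $r\leq\rho(b_u)\leq1$. Moreover,
\begin{equation}\label{eq:pin}
|R'(S)|\leq1,\qquad|a|\leq\Pi,\qquad|d|\leq\Pi\rho(b)\leq\Pi.
\end{equation}

\item \emph{Scaling the fields on $T$.} Choose $\xi_u$ with $|\xi_u|=1$ and $\xi_uc_u=|c_u|$. For $z\in\mathbb{D}$, multiply $\lambda_u$ by $r\xi_uz$ for each $u\in T$. The new fields have modulus at most $r$, so they lie in $K$. The ratio at the single terminal $w$ becomes
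\[
h(z)=\frac{\sum_{S\subseteq T}R'(S\cup\{w\})\prod_{u\in S}(r\xi_uz)}{\sum_{S\subseteq T}R'(S)\prod_{u\in S}(r\xi_uz)}.
\]
By induction the denominator does not vanish, and $h$ maps $\mathbb{D}$ into $K$. We have $h(0)=b$ and $h'(0)=rC$. So \eqref{eq:pick} and Lemma~\ref{lem:key} give
\begin{equation}\label{eq:cov}
rC\leq1-|b|^2\qquad\text{and}\qquad\delta(b)\geq0.72\,t\,rC.
\end{equation}

\item \emph{Adding a self-loop at $w$.} Multiply $\lambda_w$ by $-\theta$, which is allowed by Lemma~\ref{lem:region}(3), and take $T$ as the set of terminals. The ratio of $S\subseteq T$ becomes $\big(R'(S)-\theta R'(S\cup\{w\})\big)/(1-\theta b)$. For $S=\{u\}$ this equals $b_u-\theta c_u/(1-\theta b)$, and it lies in $K$ by the pinning argument. Using Lemma~\ref{lem:region}(1),
\[
\left|\frac{a-\theta d}{1-\theta b}\right|\leq\prod_{u\in T}\rho\left(b_u-\frac{\theta c_u}{1-\theta b}\right)\leq\Pi\prod_{u\in T}\left(1+\frac{m|c_u|}{r|1-\theta b|}\right)\leq\Pi e^{y},
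\]
where $y=mC/(r|1-\theta b|)$. By \eqref{eq:cov}, $rC\leq2(1-|b|)\leq2|1-\theta b|$. Thus $y\leq2m/r^2<0.036$, and so $e^y\leq1+1.04\,y$. We obtain
\begin{equation}\label{eq:loop}
|a-\theta d|\leq\Pi\big(|1-\theta b|+1.04\,mC/r\big).
\end{equation}
\end{itemize}

For a terminal $u$ with $j_u=0$, equation \eqref{eq:recursion} reads $R(\{u\})=b_u+t^jc_u/(1+t^jb)$. Hence
\begin{equation}\label{eq:far}
\rho\big(R(\{u\})\big)\geq\rho(b_u)\left(1-\frac{mt^j|c_u|}{r|1+t^jb|}\right)\qquad\text{if }j_u=0.
\end{equation}
We now prove \eqref{eq:goal} in two cases. Both use the inequality $\prod_u(1-\varepsilon_u)\geq1-\sum_u\varepsilon_u$, valid for $\varepsilon_u\in[0,1]$.

\medskip\noindent
Case 1: $j=1$. Let $v$ be the unique neighbor of $w$ in $T$. By \eqref{eq:recursion} and $t+\theta=1$,
\[
(1+tb)R(T)=ta-\theta d=t(a-\theta d)-\theta^2d.
\]
So \eqref{eq:pin} and \eqref{eq:loop} give
\begin{equation}\label{eq:upper}
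|1+tb|\cdot|R(T)|\leq\Pi\big(t|1-\theta b|+\theta^2\rho(b)+1.04\,t\,mC/r\big).
\end{equation}
For the terminal $v$, equation \eqref{eq:recursion} gives
\[
R(\{v\})=\frac{tb_v-\theta(b_vb+c_v)}{1+tb}=b_v-\frac{b_v(\theta+b)+\theta c_v}{1+tb}.
\]
Since $\rho$ is $m$-Lipschitz, $|b_v|\leq\rho(b_v)$ and $r\leq\rho(b_v)$, it follows that
\[
\rho\big(R(\{v\})\big)\geq\rho(b_v)\left(1-\frac{m|\theta+b|+\theta m|c_v|/r}{|1+tb|}\right).
\]
Multiply this by the inequalities \eqref{eq:far} for $u\neq v$. The subtracted fractions sum to at most $(2m+m/r^2)/\theta<1$. As $t\leq\theta$, we get
\begin{equation}\label{eq:lower}
|1+tb|\prod_{u\in T}\rho\big(R(\{u\})\big)\geq\Pi\big(|1+tb|-m|\theta+b|-\theta mC/r\big).
\end{equation}
The right side of \eqref{eq:lower} minus the right side of \eqref{eq:upper} equals
\[
\Pi\big(\delta(b)-(\theta+1.04\,t)\,mC/r\big).
\]
This is nonnegative by \eqref{eq:cov}, because
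\[
(\theta+1.04\,t)\frac{m}{r^2}\leq1.001\cdot\frac23\cdot\frac{900}{841}\,t<0.72\,t.
\]

\medskip\noindent
Case 2: $j\geq2$. Let $\kappa=1-\frac34t$. We claim that $\rho(R(\{u\}))\geq\kappa^{j_u}$ whenever $j_u\geq1$. If $j_u=1$, then \eqref{eq:recursion} and \eqref{eq:pin} give $|R(\{u\})|\leq2t/(1-t^2)\leq3t$. Hence
\[
\rho\big(R(\{u\})\big)\geq1-m(1+3t)=1-\tfrac23t-2t^2\geq\kappa.
\]
If $j_u\geq2$, they give $|R(\{u\})|\leq(t^2+\theta^2)/(1-t^2)\leq1$. Hence $\rho(R(\{u\}))\geq r=1-\frac43t\geq\kappa^2$, which proves the claim.

For the terminals with $j_u=0$, the subtracted fractions in \eqref{eq:far} sum to at most $mt^2/(r^2(1-t^2))\leq t^2$. Since every $\rho(b_u)\leq1$, we conclude that
\[
\prod_{u\in T}\rho\big(R(\{u\})\big)\geq\Pi\,(1-t^2)\,\kappa^j.
\]
On the other hand, \eqref{eq:recursion}, \eqref{eq:pin} and $t,\theta\leq\kappa$ give
\[
|R(T)|\leq\Pi\,\frac{t^j+\theta^j}{1-t^j}\leq\Pi\,\kappa^{j-2}\,\frac{t^2+\theta^2}{1-t^2}.
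\]
So \eqref{eq:goal} follows from
\[
t^2+\theta^2=1-2t+2t^2\leq1-\tfrac32t-2t^2\leq(1-t^2)^2\kappa^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
The fields lie in $K_+\subseteq K$. Delete the self-loops one at a time, multiplying the corresponding field by $-\theta$ each time. This preserves the partition function, and the fields stay in $K$ by Lemma~\ref{lem:region}(3). Now apply Lemma~\ref{lem:induction}(2).
\end{proof}

\begin{remark}\label{rem:corner}
No neighborhood of $1$ is zero-free on the line $\beta+\gamma=1$. Take a star with $n$ leaves, put a self-loop on every vertex, and give every vertex the field $x$. The normalized partition function is
\[
(1-\theta tx)^n-\theta x\,(t+\theta^2x)^n.
\]
Since $1-\theta t=t+\theta^2$, it is positive at $x=1$. For any fixed $x\in(1,2)$ it is negative once $n$ is large. So real zeros accumulate at $1$.
\end{remark}

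\section{Approximation Schemes}\label{sec:approx}

\subsection{Interpolation without a Degree Bound}
We use Barvinok's interpolation method in the following form.

\begin{lemma}[Section 2.2 of \cite{Bar16}]\label{lem:barvinok}
Fix an open set $\Omega\subseteq\mathbb{C}$ containing $[0,1]$. Let $P$ be a rational polynomial of degree at most $N$, with $P(0)=1$ and no root in $\Omega$. Then $\log P(1)$ can be computed to additive error $\varepsilon$ from the first $L=O(\log(2N/\varepsilon))$ Taylor coefficients of $\log P$ at $0$, in time polynomial in $L$ and their bit length. The implied constant depends only on $\Omega$.
\end{lemma}

We apply it to a polynomial in which each vertex is weighted by its degree. The next lemma computes the coefficients, by the standard restriction to connected sets (compare \cite{PR17,GGS21}).

\begin{lemma}\label{lem:coefficients}
Fix rational numbers $\beta\neq0$ and $\gamma$. For a graph $G=(V,E)$ without isolated vertices, let
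\[
P(x)=\beta^{-|E|}\,Z_G\big((x^{\deg v})_{v\in V}\big).
\]
Then $P(0)=1$, and the Taylor coefficients of $\log P$ up to order $L$ can be computed in time $8^L\cdot\mathrm{poly}(|V|,|E|,L)$.
\end{lemma}
\begin{proof}
For $S\subseteq V$, let $\vol(S)=\sum_{v\in S}\deg v\geq|S|$. Let $e(S)$ and $\partial(S)$ count the edges with both ends and with exactly one end in $S$, respectively. For $X\subseteq V$, define the formal power series
\[
P_X=\sum_{S\subseteq X}\beta^{-\partial(S)}(\gamma/\beta)^{e(S)}x^{\vol(S)}
\qquad\text{and}\qquad
\Phi_X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\log P_Y.
\]
Each $P_X$ has constant term $1$, and $P_V=P$. By M\"obius inversion, $\log P=\sum_{X\neq\emptyset}\Phi_X$.

Suppose that $X$ splits into nonempty sets $X_1,X_2$ with no edge between them. Then $P_Y=P_{Y\cap X_1}P_{Y\cap X_2}$ for all $Y\subseteq X$, and so $\Phi_X=0$. Next, replace $x^{\vol(S)}$ by $\prod_{v\in S}y_v$, with one variable for each vertex. If $v\in X$ and $y_v=0$, then the terms for $Y$ and $Y\cup\{v\}$ cancel in pairs. Hence $\Phi_X$ is divisible by $\prod_{v\in X}y_v$, and in the original variable by $x^{\vol(X)}$. So only connected sets $X$ with $\vol(X)\leq L$ contribute up to order $L$.

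To list those containing a given vertex $v$, start with $X=\{v\}$. While some edge joins $X$ to an undecided vertex, take the first such edge, and branch on whether its other end is added to $X$ or discarded. Abandon a branch as soon as $\vol(X)>L$. The edges used along a branch are distinct, and they all meet a set of volume at most $L$. Thus the search tree has depth at most $L$, and we list at most $|V|2^L$ sets in total. After removing duplicates, we compute each $\Phi_X$ up to order $L$ from its definition, in time $4^{|X|}\leq4^L$ times a polynomial. All numbers involved have polynomial bit length.
\end{proof}

\begin{lemma}\label{lem:reduction}
Fix rational numbers $\beta\neq0$ and $\gamma$. Suppose that there are a real number $\mu\in(0,1)$ and an open set $U\subseteq\mathbb{C}$ containing $[0,1)$ such that $Z_G^{\mu\beta,\,\gamma/\mu}(\bflam)\neq0$ for every graph $G=(V,E)$ and every $\bflam\in U^V$. Then there is an FPTAS for $Z_G$, with parameters $(\beta,\gamma)$, on all graphs.
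\end{lemma}
\begin{proof}
An isolated vertex contributes a factor $2$, so we may assume that there are none. Let $P$ be as in Lemma~\ref{lem:coefficients}. By \eqref{eq:rescale},
\[
P(x)=(\mu\beta)^{-|E|}\,Z_G^{\mu\beta,\,\gamma/\mu}\Big(\big((\mu x)^{\deg v}\big)_{v\in V}\Big).
\]
Choose $\nu\in(\mu,1)$, and then $k_0$ such that $U$ contains the disk $|z|\leq\nu^{k_0}$. The set
\[
\Omega=\big\{x\in\mathbb{C}:|\mu x|<\nu\text{ and }(\mu x)^k\in U\text{ for }1\leq k<k_0\big\}
\]
is open, contains $[0,1]$, and does not depend on $G$. For $x\in\Omega$ we have $(\mu x)^k\in U$ for every $k\geq1$. So $P$ has no root in $\Omega$, and in particular $P(1)>0$.

The degree of $P$ is at most $2|E|$. Lemmas~\ref{lem:barvinok} and~\ref{lem:coefficients}, with $L=O(\log(2|E|/\varepsilon))$, therefore approximate $Z_G=\beta^{|E|}P(1)$ to relative error $\varepsilon$ in polynomial time. The number $\mu$ is used only in the analysis, so it need not be rational.
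\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, assume that $\gamma\leq-39$. The function $\mu\mapsto\mu\beta+\gamma/\mu$ tends to $-\infty$ as $\mu\downarrow0$, and it exceeds $1$ at $\mu=1$. So it equals $1$ at some $\mu\in(0,1)$. For this $\mu$ we have $\mu\beta=1-\gamma/\mu>40$. Hence Theorem~\ref{thm:zerofree} applies to the parameters $(\mu\beta,\gamma/\mu)$, and gives zero-freeness on the open set
\[
U=\Big\{z\in\mathbb{C}:|z|+\frac{2}{3\mu\beta}\,|1-z|<1\Big\}.
\]
This set contains $[0,1)$, so Lemma~\ref{lem:reduction} provides the FPTAS.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:degree} and Corollary~\ref{cor:eps}}
Here we combine Lemma~\ref{lem:reduction} with the zero-free regions of Fei, Goldberg and Lu.

\begin{lemma}[Corollary 4.3, Lemma 4.4, Corollary 4.5 and Lemma 5.4 of \cite{FGL25}]\label{lem:oldregions}
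Let $\beta,\gamma$ be real numbers.
\begin{enumerate}
\item[(a)] Suppose that $\beta>\gamma$ and $\beta+\gamma>2$, or that $\beta<\gamma$ and $\beta+\gamma<-2$. Then there is $r_0>1$ such that, for every graph $G$, $Z_G(\bflam)\neq0$ whenever $|\lambda_v|<r_0^{\deg v}$ for all $v$.
\item[(b)] Suppose that $\gamma<0$, $\beta>1$ and $\beta+\gamma>2-g(\beta)$. Then there is an open set $U\subseteq\mathbb{C}$ containing $[\gamma/\beta,1]$ such that, for every graph $G$, $Z_G(\bflam)\neq0$ whenever $\lambda_v\in U$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
In case (a), exchange $\beta$ and $\gamma$ if necessary, so that Lemma~\ref{lem:oldregions}(a) applies. Then $|\beta|>1$. By \eqref{eq:rescale}, the hypothesis of Lemma~\ref{lem:reduction} holds with $\mu=1/r_0$ and $U=\mathbb{D}$.

In case (b), the function $g$ is continuous. So $(\mu\beta,\gamma/\mu)$ satisfies the same strict inequalities as $(\beta,\gamma)$ when $\mu<1$ is close enough to $1$. Apply Lemma~\ref{lem:oldregions}(b) to this pair, and then Lemma~\ref{lem:reduction}.
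\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Assume that $\gamma<0$. If $\gamma\leq-39$, use Theorem~\ref{thm:main}. If $\gamma>-39$ and $\beta\geq41$, then $\beta+\gamma>2$, and we use Theorem~\ref{thm:degree}(a). In the remaining case $1.9<\beta<41$, and by Theorem~\ref{thm:degree}(b) it suffices to show that $g(\beta)\geq\frac1{44}$. For $3\leq\beta\leq41$ we have $\beta^2-44\beta+87\leq0$, which says that $\frac{\beta-2}{\beta^2-1}\geq\frac1{44}$. For $1.9<\beta<3$ we have $\frac{(\beta-1)^2}{\beta^3+\beta^2-\beta}\geq\frac{0.81}{33}>\frac1{44}$.
\end{proof}

\section{Concluding Remarks}
Two parts of the strip $1\leq\beta+\gamma<2$, $\gamma<0$ are not classified by our results. The first is the threshold line. Remark~\ref{rem:corner} shows that zeros approach the point of evaluation there, and the exponent in our running time is not bounded as $\beta+\gamma\downarrow1$. A similar situation arises on the line $\beta+\gamma=-2$, where \cite{FGL25} obtains an FPRAS from a Markov chain.

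\begin{problem}
Does $Z_G$ have an FPRAS when $\beta+\gamma=1$ and $\beta$ is large?
\end{problem}

The second part lies within the bounded set $-39<\gamma<0$, $1<\beta+\gamma\leq2-\frac1{44}$, which contains both tractable and NP-hard points. Sharper estimates in Section~\ref{sec:recursion} should reduce the constant $39$, but we do not expect them to reach its true value.

\begin{problem}
What is the infimum of the numbers $\gamma_0>0$ such that $Z_G$ has an FPTAS for all rational parameters with $\gamma\leq-\gamma_0$ and $\beta+\gamma>1$?
\end{problem}

\end{document}
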